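\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{Multiple memories and rejuvenation in a decorated Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frustrated decoration bonds make the ordering pattern of an Ising model depend on the temperature. Tanaka and Miyashita combined them with memory spots, found one memory in a simulation, and asked for a design with two or more. We give a design for any number $n$ of memories and prove that it works. For any $n$ temperatures and $n$ ordering patterns, we construct a decorated square lattice with fixed pair interactions whose heat-bath dynamics imitates $n$ independent aging Ising models, each running only at its own temperature. The accuracy can be prescribed and is uniform in the lattice size. The memories are restored spin by spin. They can be made to survive heating, and can then be recalled in any order. For equally spaced temperatures in a fixed range, $O(n^2\log n)$ spins per site suffice. Order $n^2$ spins are necessary when the effective coupling alternates between ferromagnetic and antiferromagnetic values.
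\end{abstract}

\section{Introduction}

A spin glass held at a fixed low temperature ages, and its susceptibility slowly decreases. Changes of the temperature reveal two further features \cite{J98,review}. One is \textit{rejuvenation}: after additional cooling, aging starts again as if the sample had just been quenched. This is often attributed to \textit{temperature chaos}, a dependence of the ordering pattern on the temperature. The other is the \textit{memory effect}: on return to the first temperature, aging continues from the point where it was interrupted. One sample can hold the memories of several temperatures, and heating erases those of the lower ones \cite{J00}.

These effects have been obtained in hierarchical trap models \cite{trap}, and numerically in Migdal--Kadanoff and Edwards--Anderson spin glasses \cite{SM,Janus}. Explicit mechanisms in terms of spins and bonds are fewer. Yoshino, Lema\^itre and Bouchaud \cite{YLB} showed that several domain structures can be imprinted in a Mattis model and retrieved in the reverse order. Miyashita and Vincent \cite{MV} introduced ``memory spots'', demonstrated one memory, and discussed multiple memories as a speculation. In both works the couplings are changed by hand. Tanaka and Miyashita \cite{TM} removed this step by using ``decoration bonds'', whose effective coupling changes sign by itself. They simulated one memory, which consists of one sign for each $10\times10$ cluster, and left two or more memories as a problem. They also found that decoration bonds slow the dynamics down by a factor that depends on the temperature, an entropic effect which they analyzed in Ref.~\cite{TM2}.

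In equilibrium, decorations are known to produce many kinds of temperature dependence \cite{MV,Syozi,KMS} and to emulate other Hamiltonians \cite{DC}. A network that selects one of two built-in patterns according to the temperature was recently given by Sasaki \cite{Sasaki}. A memory of aging is a different object, because the configuration to be recalled is produced by the dynamics and is not contained in the Hamiltonian.

In this paper we solve the problem of Ref.~\cite{TM} for every number of memories. We first extend the decoration transformation to the dynamics: one fixed Hamiltonian can realize prescribed couplings \emph{and} prescribed flip rates at each of $n$ temperatures (Theorem~\ref{th:dyn}). From this we obtain the main result, a lattice with $n$ memories and complete rejuvenation (Theorem~\ref{th:mem}). Finally we bound the size of the unit cell from below (Theorem~\ref{th:low}). We borrow from Ref.~\cite{MV} the ideas of adding step-like effective couplings and of using a strongly bound pair as a slow spin, and from Ref.~\cite{TM2} the idea of storing spins by entropic slowing down. All results are analytical.

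\section{Model and temperature protocol}

We set $k_{\rm B}=1$ and $\beta=1/T$. Fix $n\ge2$ temperatures $T_1>\dots>T_n>0$, and put
\begin{equation}
\varrho=\frac{T_1}{T_n},\qquad \delta=\min_k\frac{T_k-T_{k+1}}{T_1}.
\end{equation}
Note that $n-1<1/\delta$. The \emph{system spins} $\sigma_x=\pm1$ occupy a periodic $L\times L$ square lattice, $L\ge3$.

A \emph{decorated model} is an Ising model that contains the system spins, has only pair interactions, and has a Hamiltonian $\mathcal H$ independent of the temperature. Every spin is assigned to a lattice site, and bonds join spins of the same site or of adjacent sites. We write $\nu$ for the largest number of spins at one site. All spins follow the ordinary heat-bath dynamics: each is redrawn from its conditional Gibbs distribution at the rings of a Poisson clock of rate one. We call this unit of time one MCS. Every process below starts from independent uniform spins, as in a quench from infinite temperature.

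One large parameter $R\ge1/\delta$ sets both the length of the experiment and its accuracy. A \emph{protocol of size $R$} consists of a set $X$ of at most $R$ sites and a sequence of at most $R$ stages. Each stage has
\begin{itemize}
\item a temperature $T_k$, the order of the temperatures being arbitrary and repetitions being allowed;
\item a duration between $1/R$ and $R$;
\item probe fields $H_x$ on the system spins with $|H_x|\le T_k$, which may all be zero.
\end{itemize}
For a decorated model, durations are measured in a unit of $\tau$ MCS, the same at all temperatures. The \emph{record} of a family of spins is the list of their values on $X$ at the ends of all stages. The distance between two records is the total variation distance between their joint laws. Constants $C$, and those implied by $O(\cdot)$, never depend on $n$, $\delta$, $R$, $L$ or the protocol.

We now describe the bonds. The effective coupling of a network between two terminal spins $s,s'$ is defined by $e^{K_{\rm eff}ss'}\propto{\rm Tr}\,e^{-\beta\mathcal H}$, where the trace is over the inner spins. Effective couplings in parallel add. The decoration bond between two spins $v,v'$ is
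\begin{equation}
\mathcal H=-J_0vv'-D\sum_{\alpha=1}^m\xi_\alpha(v-v'),\qquad
K_{\rm dec}=\beta J_0-\frac m2\log\cosh2\beta D. \label{eq:dec}
\end{equation}
Its $m$ decoration spins $\xi_\alpha$ can exert a large field on $v$ and $v'$. To shield the terminals from this field, we join $s$ to $v$ by a single bond $J$ and $v'$ to $s'$ by a single bond $J'$. We call the result a \emph{buffered bond}. It has $m+2$ inner spins, and
\begin{equation}
\tanh K_{\rm eff}=\tanh\beta J\,\tanh K_{\rm dec}\,\tanh\beta J'.
\end{equation}

Two couplings $0\le x\le y$ in series give $K=\frac12\log[\cosh(y+x)/\cosh(y-x)]$, so that $0\le x-K\le\frac12e^{-2(y-x)}$. Using this twice gives the following \emph{weakest-link rule}. If two of the numbers $\beta J$, $K_{\rm dec}$, $\beta J'$ exceed the third in modulus by at least $\ell$, then $K_{\rm eff}$ is within $e^{-2\ell}$ of the third multiplied by the signs of the other two. The precision $\ell$ will be a multiple of $\log R$, and we assume it to be large in terms of $\varrho$.

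The first device gives any effective coupling. Define the \emph{cost} of a sequence $K^1,\dots,K^n$ as one plus the number of $j$ with $T_jK^j\ne T_{j+1}K^{j+1}$. A reduced field means $\beta$ times a field.

\begin{lemma}[programmed bond]\label{le:prog}
Let a sequence with $|K^k|\le\ell$ have cost $P$. One direct bond and $P-1$ buffered bonds with $m=\lceil14\ell/\delta\rceil$, in parallel, give an effective coupling within $Pe^{-2\ell}$ of $K^k$ at each $T_k$. Each of these bonds exerts a reduced field of at most $2\varrho\ell$ on a terminal.
\end{lemma}

\begin{proof}
Let $\psi(T)=-\frac T2\log\cosh(2T_1/T)$. With $x=2T_1/T$ we have $\psi'(T)=\frac12(x\tanh x-\log\cosh x)$. This increases with $x$, and exceeds $0.3$ for $T\le T_1$.

Put $I_k=T_kK^k$ and $T_j^*=(T_j+T_{j+1})/2$. For each $j$ with $I_j\ne I_{j+1}$, take a buffered bond with
\[
D=T_1,\qquad J_0=-m\psi(T_j^*),\qquad J=\tfrac12(I_j-I_{j+1}),\qquad J'=2\ell T_1 .
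\]
At $T_k$, the coupling $K_{\rm dec}=m\beta[\psi(T_k)-\psi(T^*_j)]$ is positive for $k\le j$ and negative for $k>j$. Its modulus is at least $0.15\,m\delta\beta T_1\ge2\ell\beta T_1$. Since $|J|\le\ell T_1$ and $\beta T_1\ge1$, the weakest-link rule gives $K_{\rm eff}=\pm\beta J$ within $e^{-2\ell}$, with the sign of $K_{\rm dec}$ in front. Now add the direct bond $\frac12(I_1+I_n)$ and use
\[
\tfrac12(I_1+I_n)+\tfrac12\sum_{j\ge k}(I_j-I_{j+1})-\tfrac12\sum_{j<k}(I_j-I_{j+1})=I_k .
\]
Every coupling attached to a terminal has modulus at most $2\ell T_1$.
\end{proof}

The second device is a barrier whose reduced height does not depend on the temperature. Put $m_0=\lceil12\varrho\ell\rceil$ and $g=\frac12m_0\log2$, so that $g\ge4\varrho\ell$.

\begin{lemma}[brake]\label{le:brake}
One direct bond and one buffered bond with $m=m_0$, in parallel, give $|K_{\rm eff}-g|\le2e^{-2\ell}$ for all $T\in[T_n,T_1]$. In every configuration, they pull each terminal toward the value of the other with a reduced field of at least $2\ell$.
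\end{lemma}

\begin{proof}
Take the direct bond $gT_1$, and
\[
D=\ell T_1,\qquad J_0=m_0D-gT_1,\qquad J=J'=g(T_1-T_n/2).
\]
Then $K_{\rm dec}=g-\beta gT_1-\epsilon$ with $0\le\epsilon\le\frac12m_0e^{-4\ell}\le e^{-2\ell}$. Hence
\[
\beta J-|K_{\rm dec}|=g\Bigl(1-\frac{T_n}{2T}\Bigr)-\epsilon\ge\ell ,
\]
and the weakest-link rule gives the first claim. The pull is at least $\beta(gT_1-J)=\beta gT_n/2\ge g/(2\varrho)\ge2\ell$.
\end{proof}

For every buffered bond in the two lemmas,
\begin{equation}
m+2+\frac1{T_n}\sum|\text{couplings}|\le C(\ell/\delta+\ell^2), \label{eq:size}
\end{equation}
where $C$ depends only on $\varrho$. Here we used $|\psi|\le T_1$.

\section{Dynamical properties and results}

\subsection{Comparison of two dynamics}

We need a criterion, uniform in $L$, for one process to imitate another. It rests on the standard bound on the speed of propagation in spin-flip dynamics (see, e.g., Ref.~\cite{Mart}), which we derive in the proof.

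Fix a protocol of size $R$. Let $Y$ be a Markov spin-flip process with at most $2R$ spins per site. Write $j\sim i$ if the spins $i$ and $j$ are at the same site or at adjacent sites, including $j=i$. There are at most $10R$ such $j$. In each stage, spin $i$ flips at a rate $w_i\le W$ that depends only on the spins $j\sim i$, where $W\ge1$.

Let $z(t)$ be a process with the same state space which is a function of a Markov chain $\omega(t)$. For $\theta\le1/R$, cut every stage into \emph{windows} $[t,t+u]$ with $\theta\le u\le2\theta$. In a given window, put $F=\{i:z_i(t+u)\ne z_i(t)\}$.

\begin{lemma}\label{le:comp}
Let $\eta\ge RW^2\theta$, and assume the following.
\begin{itemize}
\item[(a)] At the end of the first window, $z$ can be coupled to independent uniform spins so that each coordinate disagrees with probability at most $\eta$.
\item[(b)] In every later window, for all $i\ne j$,
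\[
\E\bigl|\Prob(i\in F\mid\omega(t))-uw_i(z(t))\bigr|\le\theta\eta,\qquad \Prob(i,j\in F)\le\theta\eta .
\]
\end{itemize}
Then the records of $z$ and $Y$ are at distance at most $CR^{18}W^4\eta$.
\end{lemma}

\begin{proof}
Fix a set of possible records. Let $f_t(s)$ be the probability that the record of $Y$ lies in this set when $Y$ is started from $s$ at time $t$. The entries recorded before $t$ are treated as parameters. Let $\nabla_if$ be the change of $f$ when spin $i$ is flipped.

Generate $Y$ with clocks of rate $W$, and run two copies that differ initially only at $i$ with the same clocks and random numbers. If $i$ is at distance $r$ from $X$, the disagreement can reach $X$ only if $r$ distinct sites along a path ring in order. The total time is at most $R^2$, and a site rings at rate at most $2RW$. The probability is therefore at most $4^r(2R^3W)^r/r!$, which is at most $e^{-2r}$ for $r\ge r_0=8e^3R^3W$. Thus $|\nabla_if_t|\le\Delta_i$, where $\Delta_i=1$ for $r<r_0$ and $\Delta_i=e^{-2r}$ otherwise. Moreover,
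\begin{equation}
\sum_i\Delta_i\le A:=\sum_i\sqrt{\Delta_i}\le CR^2r_0^2\le CR^8W^2. \label{eq:A}
\end{equation}

We have $|\nabla_i\nabla_jf_t|\le2\min(\Delta_i,\Delta_j)\le2\sqrt{\Delta_i\Delta_j}$. Put $f=f_{t+u}$. Flipping the spins of $F$ one at a time gives
\[
\Bigl|f(z(t+u))-f(z(t))-\sum_{i\in F}\nabla_if(z(t))\Bigr|\le\sum_{i,j\in F,\ i\ne j}\sqrt{\Delta_i\Delta_j},
\]
where the sum is over ordered pairs. By (b),
\begin{equation}
\Bigl|\E\Bigl[f(z(t+u))-f(z(t))-u\sum_i(w_i\nabla_if)(z(t))\Bigr]\Bigr|\le\theta\eta A^2. \label{eq:step}
\end{equation}

The process $Y$ itself satisfies the inequalities in (b) from every initial state, with right-hand sides $CRW^2\theta^2\le C\theta\eta$. Indeed, each error requires two clock rings in the window. Subtracting (\ref{eq:step}) for $Y$ started at $z(t)$, we obtain
\[
|\E f_{t+u}(z(t+u))-\E f_t(z(t))|\le C\theta\eta A^2 .
\]
We sum this over at most $R^2/\theta$ windows. At the end of the first window, (a) gives $|\E f_t(z(t))-\E f_t(Y(t))|\le(\eta+2\theta W)A$. The total is at most $CR^2A^2\eta$.
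\end{proof}

\subsection{Mechanism of uniform slowing down}

A \emph{programmed kinetic model} has spins $s_i$, which include the system spins. At the temperature $T_k$, spin $i$ flips at the rate
\begin{equation}
w_i(s)=e^{-2b_i^k}\bigl(1+e^{-2s_ih_i}\bigr),\qquad h_i=\sum_{j\ne i}K^k_{ij}s_j+H_i/T_k . \label{eq:rate}
\end{equation}
Here $K^k_{ij}=K^k_{ji}$ vanishes unless $j\sim i$, and $H_i=0$ except on the system spins. These rates satisfy detailed balance for the reduced couplings $K^k_{ij}$. The couplings and the \emph{attempt rates} $e^{-2b^k_i}$ are chosen by hand at each temperature.

We call a \emph{link} either a single spin $i$, carrying the sequence $(b_i^k)_k$, or a pair $ij$ whose sequence $(K_{ij}^k)_k$ is not identically zero. Let $N\le2R$ bound the number of spins $s_i$ per site. Let $Q$ bound the total cost of the links that touch any one site. Each cost is at most $n$, so for large $R$ we may and do take $Q\le R^4$.

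The next theorem says that the changes made by hand can all be produced by the temperature alone.

\begin{theorem}[decoration transformation for the dynamics]\label{th:dyn}
Suppose that $|b^k_i|+\sum_j|K^k_{ij}|\le c\log R$ for all $i$ and $k$. There is a constant $C=C(c,\varrho)$ such that, for $R\ge\max(C,1/\delta)$, there are a decorated model containing the spins $s_i$ and a time unit $\tau$ with the following properties.
\begin{itemize}
\item[(i)] For every protocol of size $R$, the record of the $s_i$ is within $1/(2R)$ of that of the process (\ref{eq:rate}).
\item[(ii)] In zero field, the Gibbs marginal of the $s_i$ at $T_k$ is an Ising model with bonds only on the links, and with reduced couplings within $1/R$ of $K^k_{ij}$.
\item[(iii)] With $G=Q+1/\delta+\log R$, we have $\nu\le C(Q/\delta+NG)\log R$ and $\log\tau\le CG\log R$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Construction.} Put
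\[
W=R^{2c+1},\qquad \ell=(12c+27)\log R,\qquad M=\lceil C_0(Q+1/\delta+\ell)\rceil,
\]
where $C_0\ge5\varrho$ is a constant fixed below. Then $w_i\le W$. Put also
\[
\theta=e^{-\ell},\qquad q=e^{-2M\ell},\qquad t_0=e^{M\ell},\qquad \tau=2e^{2Mg}.
\]
For each link $ij$, join $s_i$ and $s_j$ by the programmed bond for $(K_{ij}^k)$. Give each $s_i$ a partner $s_i'$, and join the two by $M$ brakes and by the programmed bond for $(b_i^k)$. Counting the spins gives (iii). Each partner is attached only to its own $s_i$, so its trace is a constant. Lemma~\ref{le:prog} then gives (ii).

We call $(s_i,s_i')$ a \emph{dimer}. It is \emph{aligned} if $s_i=s_i'$, and a flip of either spin of an aligned dimer is a \emph{break}. By Lemmas~\ref{le:prog} and \ref{le:brake}, each spin of a dimer is always pulled toward its mate by a reduced field of at least $2M\ell-2\varrho\ell Q-1\ge M\ell$. We generate each update with an independent uniform number in $[0,1]$. We can do so in such a way that
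\begin{equation}
\text{an updated dimer spin copies its mate unless this number is below }q. \label{eq:copy}
\end{equation}

\emph{The inner spins are fast.} Hold the terminals of a buffered bond fixed. Consider the event that in one MCS each inner spin is updated exactly once and is set to $+1$. By (\ref{eq:size}), its probability from any state is at least $\exp[-C(\ell/\delta+\ell^2)]$, with $C$ depending only on $\varrho$. We choose $C_0$ so that this is at least $e^{-M\ell/2}$. At most $M+Q$ buffered bonds touch a dimer. By Doeblin's argument, after $t_0$ MCS the joint law of their inner spins is within
\begin{equation}
(M+Q)\exp\bigl(-\tfrac12e^{M\ell/2}\bigr)\le1/\tau \label{eq:mix}
\end{equation}
of the conditional Gibbs distribution. The inequality holds for large $R$ because $\log\tau\le CM\ell$.

\emph{The mean rate of breaks.} Let $r_i\le2q$ be the rate per MCS at which dimer $i$ breaks. Let $\bar r_i$ be its Gibbs average over the inner spins, given all dimer spins. Both vanish if the dimer is not aligned.

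If it is aligned, a flip with energy change $\Delta\mathcal H$ has rate
\[
\frac{e^{-\beta\Delta\mathcal H}}{1+e^{-\beta\Delta\mathcal H}}=(1+O(q))\,e^{-\beta\Delta\mathcal H}.
\]
The Gibbs average of $e^{-\beta\Delta\mathcal H}$ is the ratio of the traces over the inner spins after and before the flip. It therefore depends on the bonds only through their effective couplings. The errors in the effective couplings at one dimer add up to at most $(2M+Q)e^{-2\ell}\le\theta$. Adding the flips of $s_i'$ and of $s_i$, we find
\begin{equation}
\bar r_i=(1+O(\theta))\,e^{-2Mg-2b^k_i}\bigl(1+e^{-2s_ih_i}\bigr)=(1+O(\theta))\,\frac{2w_i(s)}\tau . \label{eq:rbar}
\end{equation}

\emph{The number of breaks.} Consider a window of $U=u\tau$ MCS, started from an arbitrary configuration. Let $B_i$ be the number of breaks of dimer $i$, so that $\E B_i=\int_0^U\E r_i(t)\,dt$.

For $t\ge t_0$, compare the evolution on $[t-t_0,t]$ with a copy in which the dimers $j\sim i$ are held fixed. The bonds that touch dimer $i$ evolve identically until one of these dimers flips a spin. By (\ref{eq:mix}),
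\[
|\E r_i(t)-\E\bar r_i(t-t_0)|\le2q\Bigl[\frac1\tau+\sum_{j\sim i}\Prob\bigl(\text{dimer $j$ flips a spin in }[t-t_0,t]\bigr)\Bigr].
\]
We integrate over $t$. Dimer $j$ makes at most $2B_j+1$ flips, and each is counted during a time at most $t_0$. The two end intervals of length $t_0$ contribute at most $4qt_0$. Since $qt_0=e^{-M\ell}$, we obtain
\begin{equation}
\Bigl|\E B_i-\int_0^U\E\bar r_i\,dt\Bigr|\le Ce^{-M\ell}\sum_{j\sim i}(1+\E B_j)\le\theta^3\bigl(1+\max_j\E B_j\bigr). \label{eq:B}
\end{equation}

The integral is at most $6\theta W$ by (\ref{eq:rbar}), and the maximum is finite because the system is finite. Maximizing over $i$ gives $\E B_i\le p:=7\theta W$ from every initial configuration. The strong Markov property then gives
\begin{equation}
\E(B_i-1)^+\le p^2,\qquad \Prob(B_i\ge1,\,B_j\ge1)\le2p^2\quad(i\ne j). \label{eq:two}
\end{equation}

\emph{The probability of a flip.} Suppose that all dimers $j\sim i$ are aligned at the start of the window. Then $\bar r_i$ keeps its initial value until one of them breaks, which has probability at most $10Rp$. Equations (\ref{eq:rbar})--(\ref{eq:two}) give
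\[
\Prob(B_i\ge1)=2uw_i(s)+O(RW^2\theta^2).
\]
After the first break, the next update of the dimer hits the unflipped spin with probability exactly $1/2$. We may disregard three events: that $B_i\ge2$, that this update fails to copy, and that the dimer is not aligned at the end of the window. The last one requires the last update in the window to fail to copy. By (\ref{eq:copy}) and (\ref{eq:two}), their total probability is at most $p^2+2q$. Outside these events, $s_i$ is reversed exactly when there is a break and the next update hits the unflipped spin. Thus
\begin{equation}
\Prob(i\in F)=uw_i(s)+O(RW^2\theta^2). \label{eq:flip}
\end{equation}

\emph{Conclusion.} We apply Lemma~\ref{le:comp} to $z=(s_i)$ with $\eta=CRW^2\theta$. At the start of any window after the first, a given dimer fails to be aligned with probability at most $q+e^{-2\theta\tau}\le2q$, by (\ref{eq:copy}). Hence (\ref{eq:two}) and (\ref{eq:flip}) give (b).

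For (a), let $\zeta_i$ be the initial value of that spin of dimer $i$ whose clock is not the first to ring. The $\zeta_i$ are independent and uniform. At the end of the first window, $s_i\ne\zeta_i$ has probability at most $e^{-2\theta\tau}+q+p\le\eta$. The distance between the records is therefore at most $CR^{19}W^6e^{-\ell}=C/R^2\le1/(2R)$.
\end{proof}

Thus the freezing found in Refs.~\cite{TM,TM2} is replaced by a single factor $\tau$, which depends neither on the temperature nor on the local configuration.

\subsection{Memory spots to realize multiple memories}

For each temperature $T_k$, choose arbitrary nearest-neighbor reduced couplings with $|K^k_{xy}|\le\kappa$. For example, $K^k_{xy}=K\chi_x^k\chi_y^k$ with $K$ above the critical value gives order in any desired pattern $\chi^k_x=\pm1$. The situation of Ref.~\cite{TM} is $n=2$, with a ferromagnetic and an antiferromagnetic pattern.

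We describe perfect memory and rejuvenation by an \emph{ideal process}. It consists of $n$ independent configurations $\phi^1,\dots,\phi^n$, each initially uniform. During a stage at $T_k$, only $\phi^k$ moves. Its spins flip at the rates
\begin{equation}
1+e^{-2\phi^k_xh_x(\phi^k)},\qquad h_x(\phi)=\sum_yK^k_{xy}\phi_y+H_x/T_k . \label{eq:ideal}
\end{equation}
This is a Glauber dynamics for the couplings $K^k$. The configuration recorded at the end of the stage is $\phi^k$. We consider two versions. In the \emph{permanent} version nothing else happens. In the \emph{erasing} version, which imitates the experiments, every stage at $T_k$ also replaces all $\phi^j$ with $j>k$ by new uniform configurations.

\begin{theorem}[$n$ memories]\label{th:mem}
There is a constant $C=C(\kappa,\varrho)$ such that, for $R\ge\max(C,1/\delta)$ and for either version, there are a decorated model and a time unit $\tau$ with the following properties.
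\begin{itemize}
\item[(i)] For every protocol of size $R$, the record of the system spins is within $1/R$ of the record of the ideal process.
\item[(ii)] In zero field, the Gibbs marginal of the system spins at $T_k$ is a nearest-neighbor Ising model with reduced couplings within $1/R$ of $K^k_{xy}$.
\item[(iii)] Uniformly in $L$,
\[
\nu\le Cn\,(1/\delta+\log R)\log R,\qquad \log\tau\le C(1/\delta+\log R)\log R .
\]
\end{itemize}
\end{theorem}

\begin{proof}
\emph{The memory spots.} Attach $n$ spots $\mu^1_x,\dots,\mu^n_x=\pm1$ to each system spin. The spots do not interact with one another. Put $a=R^{20+8\varrho}$, and define a programmed kinetic model at $T_k$ as follows. The system spins have the couplings $K^k_{xy}$ and the attempt rate $a^4$. The spots have these parameters:
\begin{center}
\begin{tabular}{lcc}
\hline
state of $\mu^j_x$ & coupling to $\sigma_x$ & attempt rate\\
\hline
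active ($j=k$) & $\frac12\log a$ & $1$\\
erased ($j>k$, erasing version only) & $0$ & $R^{2T_1/T_k}$\\
stored (all other $j$) & $0$ & $a^{-T_1/T_k}$\\
\hline
\end{tabular}
\end{center}
For the spot $\mu^j_x$, the product $T_kb^k$ is constant on $k<j$ and on $k>j$. Each of its two links therefore has cost at most $3$. The five other links that touch a site have cost at most $n$ each. Theorem~\ref{th:dyn} applies with $N=n+1$, $Q=11n\le22/\delta$ and $c=c(\kappa,\varrho)$, and gives (iii). It also gives (ii), because each spot is linked only to its own system spin, so that its trace is a constant.

It remains to show that the record of $\sigma$ in this programmed model is within $1/(2R)$ of the ideal one. Let $Y$ be the process on the spots in which the active layer follows (\ref{eq:ideal}), the stored layers stand still, and erased spots flip independently at the rate $2R^{2T_1/T_k}$. We apply Lemma~\ref{le:comp} to $z=(\mu^j_x)$, now with
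\[
W=2R^{2\varrho},\qquad\theta=a^{-3},\qquad\eta=C/a .
\]
In the programmed model every spot flips at a rate of at most $2a$. This gives (a), and also $\Prob(i,j\in F)\le Ca^2\theta^2=C\theta/a$. A stored spot flips at a rate of at most $2/a$, and an erased spot has the same rate as in $Y$. Hence the first inequality of (b) needs proof only for the active spots.

\emph{The motion of an active spot.} Write $\mu=\mu^k$, and let $d_y$ be the indicator of $\sigma_y\ne\mu_y$. The spot $\mu_x$ flips at the rate $1+ad_x+(1-d_x)/a$. From any initial configuration we therefore have
\begin{equation}
\Prob(\mu_x\text{ is reversed in the window})=u+a\int_0^u\E d_x\,dt+O(\theta/a). \label{eq:spot}
\end{equation}
To evaluate the integral, we may hold $\mu_x$ and its four neighbors fixed. One of them flips in the window with probability $O(a\theta)$, so this changes (\ref{eq:spot}) by $O(a^2\theta^2)=O(\theta/a)$. At these five sites, $d_y$ then has the rates
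\begin{equation}
\begin{aligned}
0\to1:&\quad a^4\bigl(1+a^{-1}e^{-2\mu_yh_y(\sigma)}\bigr)\le Ca^4,\\
1\to0:&\quad a^4\bigl(1+a\,e^{2\mu_yh_y(\sigma)}\bigr)\ge a^5/C,
\end{aligned}\label{eq:d}
\end{equation}
with $h_y$ as in (\ref{eq:ideal}).

We use Dynkin's formula, which states that the change in an expectation is the time integral of the expected drift. Applied to $d_y$, it gives
\[
\frac{a^5}C\int_0^u\E d_y\,dt\le1+Ca^4u,\qquad\text{so}\qquad\int_0^u\E d_y\,dt\le\frac{C\theta}a .
\]
Applied to $d_xd_y$ for a neighbor $y$ of $x$, it gives
\[
\frac{a^5}C\int_0^u\E d_xd_y\,dt\le1+Ca^4\int_0^u\E(d_x+d_y)\,dt\le C,
\]
so that $\int_0^u\E d_xd_y\,dt\le C\theta/a^2$.

Now $h_x(\sigma)=h_x(\mu)$ unless $d_y=1$ for some neighbor $y$. We apply Dynkin's formula to $d_x$ with the exact rates (\ref{eq:d}), divide by $a^4$, and use the last two bounds. The result is
\[
O(a^{-4})=u-a\,e^{2\mu_xh_x(\mu)}\int_0^u\E d_x\,dt+O(\theta/a).
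\]
Since $a^{-4}=\theta/a$, the probability (\ref{eq:spot}) equals $u\bigl(1+e^{-2\mu_xh_x(\mu)}\bigr)+O(\theta/a)$. This proves (b). By Lemma~\ref{le:comp}, the record of the spots is within $CR^{18+8\varrho}/a=C/R^2$ of that of $Y$.

\emph{Reading and erasing.} When no spot is held, $d_x$ is still created at a rate of at most $Ca^4$ and removed at a rate of at least $a^5/C$. A stage lasts at least $1/R$, so at its end
\[
\Prob(\sigma_x\ne\mu^k_x)\le C/a+e^{-a^5/(CR)}\le C/a .
\]
All recorded system spins thus agree with the active spots, except with probability $CR^2/a$.

In the permanent version, $Y$ is the ideal process. In the erasing version, an erased spot of $Y$ is redrawn uniformly at a rate of at least $4R^2$. It escapes redrawing during a stage with probability at most $e^{-4R}$. We replace this by complete redrawing, one stage at a time and starting from the first. By (\ref{eq:A}), the law of the record changes by at most $RAe^{-4R}$ in all. For large $R$, the three errors add up to less than $1/(2R)$.
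\end{proof}

Let us apply the theorem to a temperature cycle. We cool through $T_1,\dots,T_n$, wait at each temperature for up to $R\tau$ MCS, and heat back. Up to the error $1/R$, the following statements hold simultaneously.

\emph{Rejuvenation is complete.} On the first visit to $T_k$, the system spins evolve as after a direct quench from infinite temperature, independently of everything recorded before. In zero field, two spin values recorded at different temperatures are uncorrelated.

\emph{All $n$ memories are kept.} On return to $T_k$, aging continues as if the interruption had been cut out. This holds for correlations at several times and for the magnetization under the probe fields. The rates (\ref{eq:ideal}) are bounded. Hence, $\tau/R$ MCS after the return, each system spin has with probability at least $1-C/R$ the value it had when $T_k$ was left. Domain walls and thermal fluctuations are thus restored along with the signs of the domains.

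\emph{The order of recall is free.} In the permanent version, heating does not erase the memories of lower temperatures, and the temperatures may be revisited in any order. This differs from the scenarios of Refs.~\cite{trap,YLB,MV}, in which the memories are retrieved in the reverse order of writing.

\subsection{Entropy cost of temperature chaos}

Take $n$ equally spaced temperatures with $T_1$ and $T_n$ fixed, so that $1/\delta$ is of order $n$. If $R$ is polynomial in $n$, Theorem~\ref{th:mem} uses $O(n^2\log n)$ spins per site. We finally show that no design with property (ii) can in general improve this by more than the logarithm. The reason is that each change of the ordering pattern within a narrow temperature interval consumes entropy. Related limits are known in thermometry with spin networks \cite{thermo}.

\begin{theorem}\label{th:low}
Let $L$ be even. Consider any temperature-independent Hamiltonian on at most $\nu L^2$ Ising spins, with interactions of any range and order. Suppose that the Gibbs marginal of the system spins at each $T_k$ is a zero-field nearest-neighbor Ising model with $(-1)^{k+1}K^k_{xy}\ge K_0>0$. Then
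\[
\nu\ \ge\ \frac{8K_0\tanh K_0}{\log2}\sum_{k=1}^{n-1}\frac{T_{k+1}}{T_k-T_{k+1}}\ \ge\ \frac{8K_0\tanh K_0}{\log2}\,\frac{(n-1)^2}{\varrho-1}.
\]
\end{theorem}

\begin{proof}
By Griffiths' inequality, correlations in a ferromagnet increase with the couplings. Deleting all other bonds gives $\langle\sigma_x\sigma_y\rangle_k\ge\tanh K_0$ on each bond for odd $k$. Reversing one sublattice gives $\langle\sigma_x\sigma_y\rangle_k\le-\tanh K_0$ for even $k$. The sum of the two relative entropies between the marginals at $T_k$ and $T_{k+1}$ is therefore
\[
\sum_{\langle xy\rangle}(K^k_{xy}-K^{k+1}_{xy})\bigl(\langle\sigma_x\sigma_y\rangle_k-\langle\sigma_x\sigma_y\rangle_{k+1}\bigr)\ge8L^2K_0\tanh K_0 .
\]
Taking a marginal cannot increase a relative entropy. The same lower bound therefore holds for the full Gibbs measures. For these, with mean energies $E_k$ and entropies $S_k$, the sum of the two relative entropies is
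\[
\Bigl(\frac1{T_{k+1}}-\frac1{T_k}\Bigr)(E_k-E_{k+1})\le\frac{T_k-T_{k+1}}{T_{k+1}}\,(S_k-S_{k+1}),
\]
because $dE=T\,dS$ and $S$ increases with $T$. We solve for $S_k-S_{k+1}$, sum over $k$, and use $S_1-S_n\le\nu L^2\log2$. This is the first inequality. The second follows from $T_{k+1}\ge T_n$ and the Cauchy--Schwarz inequality.
\end{proof}

Our lattice is a designed one, and the theorems make no claim about randomly chosen bonds. They concern jumps between the chosen temperatures, and waiting times that may be as long as desired but are bounded before the lattice is designed. The time unit $\tau$ is large. It remains to be seen whether $\tau$ can be made polynomial in $n$ and $R$, and whether the logarithm between Theorems~\ref{th:mem} and \ref{th:low} can be removed.

\end{document}
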